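\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hil}{\mathscr{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}_\psi}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\dalpha}{\wh{\alpha}}

\begin{document}
\title{A short proof of the Calder\'on inequalities\\ for affine frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Barbieri, Hern\'andez and Mayeli which places the Calder\'on sum of an affine frame on an LCA group between the frame bounds. Both bounds follow from one pointwise estimate and dominated convergence, with no differentiation theorem. As a result the doubling assumption on the dual group can be dropped, and the local integrability hypothesis can be weakened to finiteness almost everywhere.
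\end{abstract}

\tableofcontents

\section{Introduction}

The Calder\'on sum of $\psi\in L^2(\R)$ for a dilation $a>1$ is $\CC(\xi)=\sum_{j\in\Z}|\wh\psi(a^j\xi)|^2$. Chui and Shi \cite{CS} showed that it inherits the frame bounds of the wavelet system: if $\{a^{j/2}\psi(a^j\cdot-k)\}_{j,k\in\Z}$ is a frame with constants $A$ and $B$, then
\begin{equation}\label{eq:classical}
A\le \CC\le B\quad\text{a.e.}
\end{equation}

Barbieri, Hern\'andez and Mayeli \cite[Theorem 17]{BHM} extended \eqref{eq:classical} to frames of closed subspaces of $L^2(G)$, where $G$ is an LCA group. The integers become a cocompact subgroup $\Gamma$, and the dilations become a measurable family of automorphisms. Their theorem has two main hypotheses. The first, Property X, bounds the number of points of $\Gamma^\perp$ in the images of a small ball. The second is the local integrability of a weighted tail $\Psi_M$ of the Calder\'on sum. They also require $\wh G$ to be weakly doubling, so that Lebesgue's differentiation theorem is available.

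We give a simpler proof of this result, which is Theorem \ref{theo:main} below. We test the frame inequality on the characteristic functions of \emph{all small compact sets} of frequencies, rather than on balls shrinking to a point. An inequality between integrals over all such sets is an inequality between the integrands, so nothing has to be differentiated. In this way Poisson's formula gives, for every affine frame and every $r>0$,
\[
A\le \CC+R_r\quad\text{and}\quad \CC\le B+R_r\quad\text{a.e.},
\]
with an explicit remainder $R_r$, see Proposition \ref{prop:remainder}. The two hypotheses serve only to dominate the integrand of $R_r$, which then tends to zero with $r$.

The proof uses Plancherel's theorem, Weil's formula and elementary measure theory. It needs no doubling condition, and it needs $\Psi_M$ only to be finite almost everywhere. It is complete at the end of Section \ref{sec:boundedness}. Section \ref{sec:hypotheses} comments on the hypotheses.

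\medskip
The argument relates to earlier ones as follows.

In \cite{BHM}, following \cite{CS}, the frame inequality is tested on balls. The upper bound comes first, from an exact formula for a truncated family, Lebesgue's theorem, and a limit in the truncation. The lower bound takes a separate estimate for the rest of the family, Lebesgue's theorem for two more functions, and another limit in the truncation. Lebesgue points are also the tool in \cite[Section 3]{CHL}, on the real line. Here one estimate and one limit give both bounds. The setting and Property X are taken from \cite{BHM}, as is the idea of controlling the error by a count of lattice points.

In \cite{FL} the bounds are obtained for generalized shift-invariant frames from means of almost periodic functions, a method going back to \cite{Laugesen,HLW}; see also \cite{LV}. This requires an unconditional convergence property. To reach it from hypotheses like those above, one first proves the upper bound and then verifies the local integrability condition of \cite{HLW}, as in \cite[Proposition 3.1]{vV}. These results concern all of $L^2(G)$ and countably many translation subgroups, so they do not contain the theorem of \cite{BHM}. From this theory we use only the classical identity \eqref{eq:Poisson}, a version of \cite[Lemma 2.2]{HLW}, and we include its proof.

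In \cite[Proposition 3.3]{JL} the upper bound is proved by testing on a small subset of the set where it would fail. The same device is classical for Gabor frames, which involve a single lattice, see \cite[Proposition 4.1.4]{HW}. These are the closest antecedents of our choice of test functions. What we add is that the device also makes the \emph{error term} pointwise, which yields the lower bound, and that it is available in the subspaces considered in \cite{BHM}.

\paragraph{Keywords:} Affine frames; Calder\'on sum; LCA groups; Poisson summation.

\section{Preliminaries}

Let $G$ be a second countable LCA group with Haar measure $\mu_G$. We write $G$ and $\wh G$ additively, and put $\wh f(\xi)=\int_G f(x)\ol{\langle\xi,x\rangle}\,d\mu_G(x)$. Let $\nu$ be the Haar measure on $\wh G$ for which this transform is unitary. We fix any invariant metric $d$ inducing the topology of $\wh G$, with open balls $B(\xi,r)$.

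Let $\Gamma\subset G$ be a closed cocompact subgroup. Its annihilator $\Gamma^\perp\subset\wh G$ is closed, discrete and countable, and $\wh\Gamma=\wh G/\Gamma^\perp$. We give $G/\Gamma$ its Haar probability measure, and normalize the Haar measures of $\Gamma$ and $\wh\Gamma$ so that Weil's formulas
\begin{equation}\label{eq:Weil}
\int_G u\,d\mu_G=\int_{G/\Gamma}\int_\Gamma u(x+\gamma)\,d\mu_\Gamma(\gamma)\,d\dot x,
\qquad
\int_{\wh G}v\,d\nu=\int_{\wh\Gamma}\sum_{\lambda\in\Gamma^\perp}v(\xi+\lambda)\,d\dot\xi
\end{equation}
hold for $u\in L^1(G)$ and $v\in L^1(\wh G)$. These textbook facts can be found in \cite[Chapters 2 and 4]{Folland}. The measures $\mu_\Gamma$ and $\nu$ are the same as in \cite{BHM}.

\subsection{A sampling estimate}

The energy of a band-limited function differs from that of its samples on $\Gamma$ by an amount that is controlled by counting points of $\Gamma^\perp$.

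\begin{lemma}\label{lem:sampling}
Let $\phi\in L^2(\wh G)$ vanish outside a compact set $S$, and let $F(x)=\int_{\wh G}\phi(\xi)\langle\xi,x\rangle\,d\nu(\xi)$. If $S-S$ contains $n$ nonzero points of $\Gamma^\perp$, then
\[
\Big|\int_\Gamma|F|^2\,d\mu_\Gamma-\|\phi\|_2^2\Big|\le n\,\|\phi\|_2^2 .
\]
\end{lemma}

\begin{proof}
Poisson's formula for $|F|^2$ reads
\begin{equation}\label{eq:Poisson}
\int_\Gamma|F|^2\,d\mu_\Gamma=\sum_{\lambda\in\Gamma^\perp}\int_{\wh G}\phi(\xi+\lambda)\ol{\phi(\xi)}\,d\nu(\xi).
\end{equation}
Only the finitely many $\lambda\in S-S$ contribute. The term $\lambda=0$ equals $\|\phi\|_2^2$, and by the Cauchy--Schwarz inequality no term is larger in modulus. This gives the estimate.

To verify \eqref{eq:Poisson}, let $P(\dot\xi)=\sum_\lambda\phi(\xi+\lambda)$. By \eqref{eq:Weil}, $F|_\Gamma$ is the inverse Fourier transform of $P\in L^1(\wh\Gamma)$, and the right side of \eqref{eq:Poisson} equals $\int_{\wh G}P\ol\phi\,d\nu=\int_{\wh\Gamma}|P|^2\,d\dot\xi$. So Plancherel's theorem on $\Gamma$ gives \eqref{eq:Poisson} with a factor $c>0$ on the right, independent of $\phi$. To find $c$, take $\phi\ne0$ with $S$ so small that $n=0$. The identity for $\phi\,\langle\cdot,x\rangle$ is then $\int_\Gamma|F(x+\gamma)|^2d\mu_\Gamma(\gamma)=c\|\phi\|_2^2$. Averaging over $G/\Gamma$ gives $\|F\|_2^2=c\|\phi\|_2^2$, so $c=1$.
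\end{proof}

\subsection{Measurable families of automorphisms}

Let $(H,\varsigma)$ be a $\sigma$-finite measure space, and let $\{\alpha_h\}_{h\in H}\subset\mathrm{Aut}(G)$ be such that $(h,x)\mapsto\alpha_hx$ is measurable. The Jacobians $\delta(h)>0$ and the dual automorphisms $\dalpha_h$ are defined by\footnote{The maps $(h,\xi)\mapsto\dalpha_h^{\pm1}\xi$ are measurable too. For $\dalpha_h^{-1}$ this holds because $\langle\dalpha_h^{-1}\xi,x\rangle=\langle\xi,\alpha_hx\rangle$ and the functions $\langle\cdot,x\rangle$ generate the Borel sets of $\wh G$. Next, $\dalpha_h\xi$ lies in a compact set $K$ exactly when $\inf_\eta d(\dalpha_h^{-1}\eta,\xi)=0$, with $\eta$ running over a countable dense subset of $K$.}
\[
\int_G u\circ\alpha_h\,d\mu_G=\delta(h)\int_G u\,d\mu_G,\qquad
\langle\dalpha_h\xi,x\rangle=\langle\xi,\alpha_h^{-1}x\rangle .
\]
The operators $T(\gamma)f=f(\cdot-\gamma)$ and $D(h)f=\delta(h)^{-1/2}f\circ\alpha_h$ are unitary on $L^2(G)$, and a change of variables gives
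\begin{equation}\label{eq:Fourier}
\wh{T(\gamma)f}=\ol{\langle\cdot,\gamma\rangle}\,\wh f,\qquad
\wh{D(h)f}=\delta(h)^{1/2}\,\wh f\circ\dalpha_h .
\end{equation}
In particular $\phi\mapsto\delta(h)^{1/2}\phi\circ\dalpha_h$ preserves the norm of $L^2(\wh G)$.

\subsection{The frame condition}

Fix $\psi\in L^2(G)$, a Borel representative of $\wh\psi$, and a closed subspace $\Hil\subset L^2(G)$.

\begin{definition}
The system $\mathcal A_{\Gamma,H}(\psi)=\{D(h)T(\gamma)\psi:\gamma\in\Gamma,\ h\in H\}$ is a \emph{$\varsigma$-frame} of $\Hil$ with constants $0<A\le B<\infty$ if it lies in $\Hil$ and the quantity
\[
\mathcal I(f)=\int_H\int_\Gamma|\langle f,D(h)T(\gamma)\psi\rangle|^2\,d\mu_\Gamma(\gamma)\,d\varsigma(h)
\]
satisfies $A\|f\|_2^2\le\mathcal I(f)\le B\|f\|_2^2$ for all $f\in\Hil$. Its \emph{Calder\'on sum} is
\[
\CC(\xi)=\int_H|\wh\psi(\dalpha_h\xi)|^2\,d\varsigma(h).
\]
\end{definition}

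Nonnegative functions and their integrals may take the value $\infty$, and $0\cdot\infty=0$.

\section{Boundedness of the Calder\'on sum}\label{sec:boundedness}

\subsection{The test space}

Let $\wh\Hil$ be the image of $\Hil$ under the Fourier transform, and fix $\epsilon_0>0$. The bounds will be proved on the set
\[
\GG=\{\xi\in\wh G:\ \chi_{B(\xi,\epsilon)}\in\wh\Hil\ \text{ for all }0<\epsilon<\epsilon_0\},
\]
which is denoted $\wh{\mathcal G}^{\,\Hil}_{\epsilon_0}$ in \cite{BHM}. It is closed, because translation is continuous in $L^2(\wh G)$. The same continuity supplies our test functions. This step is not needed when $\Hil=L^2(G)$.

\begin{lemma}\label{lem:test}
If $E\subset\GG$ is compact, then $\chi_E\in\wh\Hil$.
\end{lemma}

\begin{proof}
Let $u\perp\wh\Hil$, and let $u_\epsilon(\xi)$ be the mean of $u$ over $B(\xi,\epsilon)$. For small $\epsilon$ we have $u_\epsilon=0$ on $\GG$, while Minkowski's inequality gives
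\[
\|u_\epsilon-u\|_2\le\sup_{\eta\in B(0,\epsilon)}\|u(\cdot+\eta)-u\|_2\longrightarrow0\qquad(\epsilon\to0).
\]
Hence $u=0$ a.e.\ on $\GG$, and so $u\perp\chi_E$. Since $\wh\Hil$ is closed, $\chi_E\in\wh\Hil$.
\end{proof}

\subsection{A pointwise estimate}

For $r>0$ we count the nonzero points of $\Gamma^\perp$ in $\dalpha_hB(0,r)$, and use this number as a weight in the Calder\'on sum:
\[
n_r(h)=\sharp\big(\Gamma^\perp\cap\dalpha_hB(0,r)\big)-1,\qquad
R_r(\xi)=\int_H n_r(h)\,|\wh\psi(\dalpha_h\xi)|^2\,d\varsigma(h).
\]

\begin{proposition}\label{prop:remainder}
Let $\mathcal A_{\Gamma,H}(\psi)$ be a $\varsigma$-frame of $\Hil$ with constants $A$ and $B$. Then, for every $r>0$,
\[
A\le\CC+R_r\quad\text{and}\quad\CC\le B+R_r\qquad\text{a.e.\ on }\GG .
\]
\end{proposition}

\begin{proof}
Let $E\subset\GG$ be compact with diameter less than $r$, and let $\wh f=\chi_E$. By \eqref{eq:Fourier},
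\[
\langle f,D(h)T(\gamma)\psi\rangle=\langle D(h)^{-1}f,T(\gamma)\psi\rangle=\int_{\wh G}\phi_h(\xi)\langle\xi,\gamma\rangle\,d\nu(\xi),
\]
where
\[
\phi_h=\delta(h)^{-1/2}\chi_{\dalpha_hE}\,\ol{\wh\psi},\qquad
\|\phi_h\|_2^2=\int_E|\wh\psi(\dalpha_h\xi)|^2\,d\nu(\xi).
\]
Since $\dalpha_hE-\dalpha_hE\subset\dalpha_hB(0,r)$, Lemma \ref{lem:sampling} gives
\[
\Big|\int_\Gamma|\langle f,D(h)T(\gamma)\psi\rangle|^2\,d\mu_\Gamma(\gamma)-\|\phi_h\|_2^2\Big|\le n_r(h)\,\|\phi_h\|_2^2 .
\]
Integrating over $H$ and using Tonelli's theorem, we see that each of $\mathcal I(f)$ and $\int_E\CC\,d\nu$ is at most the other plus $\int_ER_r\,d\nu$. By Lemma \ref{lem:test} we have $f\in\Hil$, so $A\nu(E)\le\mathcal I(f)\le B\nu(E)$. Therefore
\[
\int_EA\,d\nu\le\int_E(\CC+R_r)\,d\nu,\qquad
\int_E\CC\,d\nu\le\int_E(B+R_r)\,d\nu .
\]
As $E$ is arbitrary, the same inequalities hold between the integrands. Indeed, suppose that $u,v:\GG\to[0,\infty]$ are measurable and $u>v$ on a set of positive measure. Then $\{u>q>v\}$ has positive measure for some rational $q$. By inner regularity it contains a compact set $E$ of positive measure and diameter less than $r$, and $\int_Eu\,d\nu>q\,\nu(E)>\int_Ev\,d\nu$.
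\end{proof}

\subsection{Main Theorem}

We now assume that there is a measurable function $L:H\to(0,\infty)$ such that
\begin{equation}\label{eq:Lipschitz}
d(\dalpha_h\xi,0)\le L(h)\,d(\xi,0)\qquad\text{for all }\xi\in\wh G,\ h\in H .
\end{equation}
This is the upper half of the bi-Lipschitz condition of \cite{BHM}.

\begin{definition}[\cite{BHM}]
The family $\{\dalpha_h\}_{h\in H}$ has \emph{Property X} if there are $r_0,M,C>0$ such that
\[
\sharp\big(\Gamma^\perp\cap\dalpha_hB(0,r_0)\big)\le1+C\delta(h)\qquad\text{whenever }L(h)>M .
\]
\end{definition}

\begin{theorem}\label{theo:main}
Let $\mathcal A_{\Gamma,H}(\psi)$ be a $\varsigma$-frame of $\Hil$ with constants $A$ and $B$, and let $\{\dalpha_h\}_{h\in H}$ satisfy \eqref{eq:Lipschitz} and Property X. Suppose that for some $M>0$ the function
\[
\Psi_M(\xi)=\int_{\{L>M\}}\delta(h)\,|\wh\psi(\dalpha_h\xi)|^2\,d\varsigma(h)
\]
is finite a.e.\ on $\GG$. Then
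\[
A\le\CC(\xi)\le B\qquad\text{for a.e.\ }\xi\in\GG .
\]
\end{theorem}

The hypothesis in \cite[Theorem 17]{BHM} is that $\Psi_M\in L^1_{\mathrm{loc}}(\GG\smallsetminus\mathcal O)$ for some null set $\mathcal O$. This makes $\Psi_M$ finite a.e.\ on $\GG$, so that theorem is contained in Theorem \ref{theo:main}.

\begin{proof}
Property X and the finiteness of $\Psi_M$ persist when $M$ increases, so we may take the same $M$ in both. As $\Gamma^\perp$ is discrete, we may decrease $r_0$ so that $\Gamma^\perp\cap B(0,Mr_0)=\{0\}$. By \eqref{eq:Lipschitz}, $n_r(h)=0$ whenever $L(h)r\le Mr_0$. Hence $n_r(h)\to0$ as $r\to0$ for each $h$ and, by Property X,
\[
n_r(h)\le C\delta(h)\,\chi_{\{L>M\}}(h)\qquad\text{for all }r\le r_0,\ h\in H .
\]
By dominated convergence, $R_{1/k}(\xi)\to0$ as $k\to\infty$ at every $\xi$ with $\Psi_M(\xi)<\infty$. Both bounds now follow from Proposition \ref{prop:remainder} with $r=1/k$.
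\end{proof}

\section{More on the hypotheses}\label{sec:hypotheses}

\subsection{Bessel bound}

The upper bound needs only the upper frame inequality, as shown in \cite[Proposition 12]{BHM}. This too follows from Proposition \ref{prop:remainder}, whose second inequality was derived from the upper frame inequality alone. Apply it to the subfamily $\{h:n_{1/k}(h)=0\}$, for which $R_{1/k}=0$. These subfamilies increase to $H$, because each $\dalpha_h^{-1}\Gamma^\perp$ is discrete. Monotone convergence then gives $\CC\le B$ a.e.\ on $\GG$.

\subsection{Property X}

Condition \eqref{eq:Lipschitz} and Property X are needed only to dominate $n_r$, since $n_r(h)$ always decreases to $0$ with $r$. So for an arbitrary affine frame the same proof gives $A\le\CC(\xi)\le B$ at almost every $\xi\in\GG$ where $R_r(\xi)$ is finite for some $r>0$.

Property X cannot simply be deleted from Theorem \ref{theo:main}. Van Velthoven and Voigtlaender \cite{VV} construct an orthonormal wavelet basis of $L^2(\R^2)$, with translations $\Z^2$ and dilation $\mathrm{diag}(2,1/2)$, for which $\CC\le1/3$ a.e. There $\delta=1$, so $\Psi_M\le\CC$ is even bounded. For a positive result that restricts the wavelet instead of the dilation, see \cite{EV}.

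\subsection{An example without local integrability}

The finiteness hypothesis of Theorem \ref{theo:main} is strictly weaker than local integrability, even for frames with Property X. Take $G=\R^2$, $\Gamma=\Gamma^\perp=\Z^2$, the maximum metric, and
\[
\wh\psi=\chi_W,\qquad W=\{\xi\in\R^2:\ \tfrac14<|\xi_1|<\tfrac12,\ 0<\xi_2/\xi_1<1\}.
\]
For $j\in\Z$ and an interval $I=(s,s+t)$ put
\[
\dalpha_{j,I}\,\xi=2^j\big(\xi_1,\,(\xi_2-s\xi_1)/t\big),\qquad\text{so that}\quad\delta(j,I)=4^j/t .
\]
Then $\dalpha_{j,I}\,\xi\in W$ exactly when $\frac14<2^j|\xi_1|<\frac12$ and $\xi_2/\xi_1\in I$. Fix a Cantor set $K\subset[0,1]$ of positive measure. Let $H$, with counting measure, consist of the pairs $(j,(k,k+1))$ with $j,k\in\Z$, and of the pairs $(0,I)$ with $I$ a bounded gap of $K$.

Since $W\subset(-\frac12,\frac12)^2$, Parseval's identity gives $\mathcal I(f)=\int|\wh f|^2\,\CC\,d\nu$. As $1\le\CC\le2$ a.e., the system is a frame of $L^2(\R^2)$. It has Property X, because $n_{1/2}(h)\le\delta(h)$ for all $h$. For pairs of the first kind this holds since integer shears preserve $\Z^2$. For pairs of the second kind the points counted are the $(0,m)$ with $0<|m|<1/(2t)$.

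At each point at most two terms of $\Psi_M$ are nonzero, so $\Psi_M$ is finite and Theorem \ref{theo:main} applies. On the other hand $L(0,I)\ge1/|I|$, so every gap with $|I|<1/M$ gives
\[
\Psi_M(\xi)\ge1/|I|\qquad\text{for }\tfrac14<\xi_1<\tfrac12,\ \xi_2/\xi_1\in I .
\]
Every neighborhood of a point of $K$ contains infinitely many such gaps. Hence no $\Psi_M$ is integrable near any point with $\frac14<\xi_1<\frac12$ and $\xi_2/\xi_1\in K$, and these points form a set of positive measure.

\end{document}
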